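\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\langle k\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The sharp kernel bound for the Laguerre semigroup\\
and the generalized Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holomorphic semigroup that Kobayashi and Mano attached to the minimal
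representation of $O(m+1,2)$ is the member $(k,a)=(0,1)$ of the family of
$(k,a)$-generalized Laguerre semigroups. We prove the sharp pointwise bound
for the kernels of this family for all $0<a\le1$, all $m\ge3$ and all
$k\ge0$. In particular the kernel of the $(k,a)$-generalized Fourier
transform has modulus at most $1$, as conjectured by Gorbachev, Ivanov and
Tikhonov; this was known when $2/a$ is an integer. For $k=0$ and $m\ge3$ it
follows that the supremum of the kernel is $1$ if $a\le1$ or $a=2$, and is
infinite otherwise. In the range $a\le 1$ the conjecture also holds for
$m=1$, but it fails for $m=2$.

\vspace{1ex}
\noindent\textit{Mathematics Subject Classification}:
Primary 42B10; Secondary 22E45, 33C10, 33C52, 47D03.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The semigroup generated by $D_{k,a}$}

Let $k\ge0$ be a multiplicity function on a root system
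$\mathcal R\subset\R^m$, let $\kk=\frac12\sum_{\varrho\in\mathcal R}k(\varrho)$,
and let $\Delta_k$ be the Dunkl Laplacian. For $k=0$ it is the ordinary
Laplacian. For $a>0$ we study the operator
\[
 D_{k,a}:=\frac1{2a}\bigl(|x|^{2-a}\Delta_k-|x|^a\bigr).
\]
Thus $D_{0,2}$ is the Hermite operator, and a dilation turns $D_{0,1}$ into
the operator $|x|(\Delta/4-1)$ of Kobayashi and Mano \cite{KM}. Put
\[
 b:=\frac2a,\qquad \nu:=\kk+\frac{m-2}2,\qquad \lambda:=b\nu,
\]
and assume $\lambda>-1$. Let $d\mu$ be the multiple of
$|x|^{a-2}\prod_{\varrho\in\mathcal R}|\langle\varrho,x\rangle|^{k(\varrho)}dx$
for which $\int e^{-|x|^a/a}d\mu=1$. Ben Sa\"{\i}d, Kobayashi and {\O}rsted
\cite{BKO} proved that $D_{k,a}$ generates a holomorphic semigroup on
$L^2(\mu)$. We write $K(x,x';t)$ for the kernel of $e^{tD_{k,a}}$ with
respect to $\mu$, where $t$ ranges over
\[
 \Omega:=\{t\in\mathbb C\setminus\{0\}:\Re t\ge0,\ |\Im t|\le\pi\}.
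\]
The unitary operator $\mathcal F_{k,a}:=e^{\pi i(\lambda+1)/2}e^{\pi iD_{k,a}}$
is the \emph{$(k,a)$-generalized Fourier transform}. Its kernel $B_{k,a}$
satisfies $B_{k,a}(x,0)=1$.

For $(k,a)=(0,1)$, the main theorem of \cite{KM} expresses $K$ by one Bessel
function, and the size of $K$ can be read off from that formula. For general
$a$ the kernel is an oscillating series of Bessel functions.

\begin{question}
What is the best pointwise bound for $K$? In particular, when is
$|B_{k,a}|\le1$?
\end{question}

Our main theorem answers this for all $a\le1$ in every dimension $m\ge3$.

\begin{maintheorem}[see Theorem \ref{thm:Psi}]\label{thm:A}
Suppose that $0<a\le1$ and $m+2\kk\ge2+a$. (The second condition is
automatic if $m\ge3$.) Then for $t\in\Omega$ and $x,x'\in\R^m$,
\[
 |K(x,x';t)|\le\frac1{|\sinh\frac t2|^{\lambda+1}}
 \exp\Bigl(-\frac{|x|^a+|x'|^a}a\Re\coth\frac t2
 +\frac{2(|x||x'|)^{a/2}}a\Re\frac1{\sinh\frac t2}\Bigr),
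\]
with equality for $x'=0$. Consequently
\[
 \|e^{tD_{k,a}}\|_{L^1(\mu)\to L^\infty(\mu)}=|\sinh\tfrac t2|^{-\lambda-1}.
\]
\end{maintheorem}

The case $t=\pi i$ reads as follows.

\begin{maincor}\label{cor:B}
Under the same assumptions, $|B_{k,a}(x,x')|\le1$ for all $x,x'$, and
\[
 \|\mathcal F_{k,a}f\|_{L^{p'}(\mu)}\le\|f\|_{L^p(\mu)}
 \qquad(1\le p\le2,\ \tfrac1p+\tfrac1{p'}=1).
\]
\end{maincor}

For the ordinary Laplacian we obtain a complete classification.

\begin{maintheorem}[see Subsection \ref{ss:C}]\label{thm:C}
Let $k=0$ and $a>0$.

{\rm1)} If $m\ge3$, then $\|B_{0,a}\|_\infty=1$ for $a\in(0,1]\cup\{2\}$, and
$\|B_{0,a}\|_\infty=\infty$ for all other $a$.

{\rm2)} If $m=2$, then $\|B_{0,a}\|_\infty=1$ if and only if $b=2/a$ is an
integer. In general $\|B_{0,a}\|_\infty\ge\lceil b\rceil/b$.
\end{maintheorem}

\subsection{Comparison with earlier results}

Gorbachev, Ivanov and Tikhonov \cite[\S6]{GIT16} conjectured that
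\begin{equation}\label{eq:conj}
 2\kk+m+a\ge3\quad\Longrightarrow\quad|B_{k,a}|\le1 .
\end{equation}
They singled out the case $m\ge3$. Later they showed that
$\|B_{k,a}\|_\infty>1$ for $a\in(1,2)\cup(2,\infty)$
\cite[Theorem 1.2]{GIT23}. Since the case $a=2$ is known \cite{Ro}, what
remained of the conjecture is the range $0<a\le1$.

In that range the closest earlier results are these. If $2/a$ is an integer,
the bound $|B_{k,a}|\le1$ is due to De Bie \cite{DB} ($m=2$, $k=0$),
Constales, De Bie and Lian \cite{CBL} ($m\ge2$), and Gorbachev, Ivanov and
Tikhonov \cite{GIT23} ($m=1$, $\kk\ge\frac12$). For arbitrary $a\le1$ and
$m\ge2$, Taira and Tamori \cite{TT} proved that the kernel is bounded by some
constant depending on $a$ and $\nu$. To our knowledge, the constant $1$ was
not known for any non-integral $2/a$.

We decide \eqref{eq:conj} for $a\le1$ in each dimension.

\begin{maintheorem}[see Subsection \ref{ss:D}]\label{thm:D}
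For $0<a\le1$, the implication \eqref{eq:conj} is true if $m=1$ or $m\ge3$.
For $m=2$ it is true if $a\le\frac12$, and it is false for all $a<1$
sufficiently close to $1$.
\end{maintheorem}

Some lower bound on $m+2\kk$ is therefore needed in Theorem \ref{thm:A}. We
do not determine the exact threshold when $m\le2$. For $a\le1$ and
$2/a\notin\Z$, our results do not classify the cases $m=2$,
$0<\kk<\frac a2$ and $m=1$, $\kk<\frac12$.

The unboundedness in Theorem \ref{thm:C} is elementary. It was found for
$a=4$ and even $m$ by De Bie, Lian and Maes \cite{DLM}, and Taira \cite{Ta}
proved the analogous failure of the dispersive estimate on cones over
spheres.

\subsection{Outline of the proof}

Our starting point comes from \cite{CBL}. The Laplace transform of the kernel
is the power $P^{-\nu}$ of an elementary function $P$, and differentiating it
relates the kernel to the two-dimensional kernel $\Phi$, whose Laplace
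transform is $P'/P$. For integral $b$ the function $P$ is a polynomial with
real zeros. Then $\Phi$ is the Fourier transform of a positive measure, and
the bound follows. (This is an instance of the Markov--Krein identity for
Dirichlet means \cite{CR}.) For non-integral $b$ the measure has a negative
part, and $\Phi$ itself violates the bound.

We read the relation as a Volterra equation. For $\lambda\ge1$ it is then
enough that $\Phi$ satisfy the bound \emph{on average}. Section \ref{s:pre}
sets this up and reduces the problem to $2<b<4$. Section \ref{s:mean} proves
the averaged bound by comparing the mutual energies of the positive and
negative parts of the measure. For an exceptional set of parameters this
works only on a bounded interval, and Section \ref{s:contour} treats the rest
of the half-line by a contour integral. Section \ref{s:main} proves the four
results above. The appendix lists the formulas for special functions that we
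quote. All decimal constants are rounded values of explicit expressions and
can be checked with a pocket calculator.

\section{Preliminary results on the kernel function}\label{s:pre}

This section reduces Theorem \ref{thm:A} to an inequality for a function of
one complex variable, and derives the integral identities used to prove it.

\subsection{The function $\Psi$}

For $b>0$, $\nu\ge0$, $\lambda=b\nu$, $\theta\in[0,\pi]$ and $\Re w\ge0$, put
\begin{equation}\label{eq:Psi}
 \Psi_{b,\nu}(w;\theta):=\Gamma(\lambda+1)\Bigl(\frac w2\Bigr)^{-\lambda}
 \sum_{l=0}^\infty\frac{l+\nu}\nu\,I_{b(l+\nu)}(w)\,C_l^\nu(\cos\theta).
\end{equation}
For $\nu=0$ the factor $\frac{l+\nu}\nu C^\nu_l(\cos\theta)$ means $1$ if
$l=0$ and $2\cos l\theta$ if $l\ge1$. This is the function
$\mathcal I(b,\nu;w;\cos\theta)$ of \cite{BKO}. We drop the arguments that
are fixed. The function $\Psi$ is holomorphic for $\Re w>0$ and continuous in
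all its variables, and it satisfies $\Psi(0)=1$ and
$\Psi(\bar w)=\overline{\Psi(w)}$.

The Gegenbauer factors grow polynomially in $l$. By \eqref{A:growth}, for
every $\sigma>0$ we therefore have
\begin{equation}\label{eq:growth}
 |\Psi(w)|\le C_\sigma e^{|w|\cosh\sigma},
\end{equation}
even if each term of \eqref{eq:Psi} is replaced by its modulus.

\begin{fact}[{\cite[Theorem C]{BKO}, \cite{Ro}}]\label{fact:BKO}
Let $\nu\ge0$ and $t\in\Omega$. For $x=|x|\omega$ and $x'=|x'|\omega'$ with
$\omega,\omega'\in S^{m-1}$,
\[
 K(x,x';t)=\frac{e^{-\frac1a(|x|^a+|x'|^a)\coth\frac t2}}
 {(\sinh\frac t2)^{\lambda+1}}
 \int\Psi_{b,\nu}\Bigl(\frac{b(|x||x'|)^{a/2}}{\sinh\frac t2};
 \arccos\langle\xi,\omega'\rangle\Bigr)\,d\mu^k_\omega(\xi).
\]
Here $\mu_\omega^k$ is a probability measure supported in the convex hull of
the orbit of $\omega$ under the reflection group, and
$\mu^0_\omega=\delta_\omega$.
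\end{fact}

Theorem \ref{thm:A} is a consequence of the following inequality.

\begin{thm}\label{thm:Psi}
If $b\ge2$ and $b\nu\ge1$, then $|\Psi_{b,\nu}(w;\theta)|\le e^{\Re w}$ for
all $\Re w\ge0$ and $\theta\in[0,\pi]$.
\end{thm}

\subsection{The Laplace transform and the Volterra equation}

For $z=\cosh s$ with $s>0$, and for $\Re w\ge0$, put
\[
 P(z)=P_{b,\theta}(z):=2^{1-b}(\cosh bs-\cos\theta),\qquad
 \Phi(w):=b\,\Psi_{b,0}(w;\theta).
\]
By \eqref{eq:growth} we may integrate \eqref{eq:Psi} termwise. Formulas
\eqref{A:laplace} and \eqref{A:gegen} then give, for $\nu>0$ and $z>1$,
\begin{equation}\label{eq:laplace}
 \int_0^\infty e^{-zw}w^{\lambda-1}\Psi(w)\,dw=\Gamma(\lambda)P(z)^{-\nu},
 \qquad\int_0^\infty e^{-zw}\Phi(w)\,dw=\frac{P'(z)}{P(z)}.
\end{equation}
Up to a change of variables these are formulas of \cite[\S3.1]{CBL}. Let
$\mathrm B_{p,q}$ denote the beta distribution on $[0,1]$ with parameters
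$p,q$.

\begin{lem}\label{lem:identities}
For $\nu,\nu'>0$ and $\Re w\ge0$,
\begin{align}
 \Psi(w)&=\frac1b\int_0^1\Phi(wu)\,\Psi(w(1-u))\,\lambda(1-u)^{\lambda-1}du,
 \label{eq:volterra}\\
 \Psi_{b,\nu+\nu'}(w)&=\int_0^1\Psi_{b,\nu}(wu)\,\Psi_{b,\nu'}(w(1-u))\,
 d\mathrm B_{b\nu,b\nu'}(u),\label{eq:add}\\
 \Psi_{2b,\nu}(w;\theta)&=\int_0^1\Psi_{b,2\nu}(w;\theta_u)\,
 d\mathrm B_{\nu,\nu}(u),\qquad\cos\theta_u=(2u-1)\cos\tfrac\theta2 .
 \label{eq:double}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:laplace}, for $w>0$ these are the inverse Laplace transforms of
the identities $-(P^{-\nu})'=\nu(P'/P)P^{-\nu}$,
$P^{-\nu-\nu'}=P^{-\nu}P^{-\nu'}$ and
\[
 P_{2b,\theta}^{-\nu}=P_{b,\theta/2}^{-\nu}P_{b,\pi-\theta/2}^{-\nu}
 =\int_0^1\bigl(uP_{b,\theta/2}+(1-u)P_{b,\pi-\theta/2}\bigr)^{-2\nu}
 d\mathrm B_{\nu,\nu}(u).
\]
They extend to $\Re w\ge0$ by analytic continuation and continuity.
\end{proof}

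\begin{lem}\label{lem:principle}
Let $\lambda\ge1$ and $Y>0$. Suppose that
\begin{equation}\label{eq:mean}
 \frac1y\int_0^y|\Phi(-iv)|\,dv\le b
\end{equation}
for all $y\in(0,Y]$. Then $|\Psi(-iy)|\le1$ for $0\le y\le Y$.
\end{lem}

\begin{proof}
The weight $\lambda(1-u)^{\lambda-1}$ is nonincreasing and has integral $1$,
so it is an average of uniform densities on intervals $[0,u_1]\subset[0,1]$.
Hence \eqref{eq:mean} gives
\[
 \int_0^1|\Phi(-iyu)|\,\lambda(1-u)^{\lambda-1}du\le b\qquad(0<y\le Y).
\]
Suppose that $M:=\max_{[0,Y]}|\Psi(-iy)|>1$, and let $y>0$ be the first point
at which the maximum is attained. Then $|\Psi(-iy(1-u))|<M$ for $u>0$, and
$\Phi(0)\neq0$. So \eqref{eq:volterra} yields $M<M$, which is absurd.
\end{proof}

\subsection{The two-dimensional kernel}\label{ss:planar}

Let $b$ be non-integral, and write
\[
 b=n+\eps,\quad n\in\Z,\quad0<\eps<1,\qquad
 \vartheta:=\begin{cases}\theta&(n\text{ even}),\\
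 \pi-\theta&(n\text{ odd}),\end{cases}\qquad
 \beta_\pm:=\eps\pi\pm\vartheta .
\]
We assume $\vartheta\ne\eps\pi$. For $\beta\notin2\pi\Z$, let $\omega_\beta$
be the measure on $(-\infty,-1]$ defined by
\[
 \int f\,d\omega_\beta=\frac1{2\pi}\int_0^\infty
 f\Bigl(-\cosh\frac\sigma b\Bigr)\frac{\sin\beta}{\cosh\sigma-\cos\beta}\,d\sigma.
\]
It has the sign of $\sin\beta$. By \eqref{A:integral}, for $0<\beta<\pi$ and
$b>1$,
\begin{equation}\label{eq:moments}
 \int d\omega_\beta=\frac{\pi-\beta}{2\pi},\qquad
 \int|v|\,d\omega_\beta(v)=\frac{\sin\frac{\pi-\beta}b}{2\sin\frac\pi b}.
\end{equation}
Let $u_0\ge u_1\ge\cdots$ be the numbers $\cos\frac{\theta+2\pi j}b$, where
$j\in\Z$ and $|\theta+2\pi j|<b\pi$. We call them the \emph{atoms}. There are
$n+1$ of them if $\vartheta<\eps\pi$, and $n$ otherwise. Whenever they occur,
\[
 u_0=\cos\frac\theta b,\quad u_1=\cos\frac{2\pi-\theta}b,\quad
 u_2=\cos\frac{2\pi+\theta}b,\quad u_3=\cos\frac{4\pi-\theta}b,
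\]
and $u_{n-1}=-\cos(\beta_+/b)$, $u_n=-\cos(\beta_-/b)$.

The next formula is the classical decomposition into images and a diffracted
wave \cite{Ca}; see also \cite{Fo}.

\begin{lem}\label{lem:carslaw}
For $\Re w\ge0$ we have $\Phi(w)=\int e^{wu}d\alpha(u)$, where
\[
 \alpha:=\sum_j\delta_{u_j}-\omega_{\beta_+}-\omega_{\beta_-}.
\]
In particular $\alpha(\R)=\Phi(0)=b$.
\end{lem}

\begin{proof}
Insert \eqref{A:schlafli} into the Abel means
$b\sum_{l\in\Z}r^{|l|}I_{b|l|}(w)e^{-il\theta}$. The first integral gives
$\frac b{2\pi}\int_{-\pi}^\pi e^{w\cos\phi}
\sum_lr^{|l|}e^{il(b\phi-\theta)}d\phi$, which tends to $\sum_je^{wu_j}$ as
$r\uparrow1$. For the second, use
\[
 \sum_{l\ge1}2\sin(bl\pi)\cos(l\theta)\,e^{-l\sigma}
 =\frac12\sum_\pm\frac{\sin\beta_\pm}{\cosh\sigma-\cos\beta_\pm}.
\]
The left-hand side, with the factors $r^l$ inserted, is $O(e^{-\sigma})$
uniformly in $r$, because $\beta_\pm\notin2\pi\Z$.
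\end{proof}

\section{Mean value of the two-dimensional kernel}\label{s:mean}

In this section we verify the hypothesis of Lemma \ref{lem:principle}. We
keep the notation of Subsection \ref{ss:planar} and assume $n\in\{2,3\}$.

\subsection{Result of the section}

We call $(b,\theta)$ \emph{exceptional} if $\eps<\frac12$ and one of the
following holds:
\[
 \text{(E1)}\ \ n=2,\ \vartheta<\eps\pi;\qquad
 \text{(E2)}\ \ n=2,\ \eps\pi<\vartheta<\tfrac\pi2;\qquad
 \text{(E3)}\ \ n=3,\ \vartheta<\eps\pi.
\]

\begin{prop}\label{prop:mean}
The inequality \eqref{eq:mean} holds for $0<y\le8$. If $(b,\theta)$ is not
exceptional, it holds for all $y>0$.
\end{prop}

\subsection{An energy criterion}

Small values of $y$ can be handled by the series.

\begin{lem}\label{lem:small}
If $b\ge2$ and $0\le y\le2.4$, then $|J_0(y)|+2\sum_{l\ge1}|J_{bl}(y)|\le1$.
Hence $|\Phi(-iy)|\le b$.
\end{lem}

\begin{proof}
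For $\rho\ge2$ the function $J_\rho$ is nonnegative and increasing on
$[0,2.4]$, since its first critical point exceeds $\sqrt{\rho(\rho+2)}$
\cite[\S15.3]{Wa}. So Sonine's formula \eqref{A:sonine} gives, for $\delta>0$,
\[
 0\le J_{\rho+\delta}(y)\le J_\rho(y)\,(1.2)^\delta
 \frac{\Gamma(\frac\rho2+1)}{\Gamma(\frac\rho2+1+\delta)}\le J_\rho(y).
\]
The last step uses the log-convexity of $\Gamma$ and
$\Gamma'(2)/\Gamma(2)>0.42>\log1.2$. Thus $0\le J_{bl}(y)\le J_{2l}(y)$. Also
$J_0(y)>0$, and $J_0+2\sum_{l\ge1}J_{2l}=1$.
\end{proof}

From now on $y\ge2.4$. Put $\psi(X):=1-\frac{\sin X}X$. We use the following
bounds for $X\ge0$.
\begin{equation}\label{eq:psi}
\begin{gathered}
 0\le\psi(X)\le\min\Bigl(\frac X\pi,\,1.218\Bigr),\qquad
 |\psi(X)-1|\le\frac1X,\\
 \psi(X)\ge X^2/9\ \ (X\le2.79),\qquad\psi(X)\ge0.871\ \ (X\ge2.79),\\
 \psi(X)\ge1\ \ (\pi\le X\le2\pi),\qquad|\psi(X)-1|\le0.092\ \ (X\ge9).
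\end{gathered}
\end{equation}
They follow from $\sin X\ge X(1-X/\pi)$, from the decrease of $\psi(X)/X^2$
on $[0,\pi]$, and from the successive extreme values
$-0.2172\ldots$, $0.1283\ldots$, $-0.0913\ldots$ of $\sin X/X$.

\begin{lem}\label{lem:energy}
Let $\alpha'$ be a finite real measure with $\alpha-\alpha'\ge0$ and
$\alpha'(\R)\ge0$. If
\[
 Q:=\frac12\iint\psi(y(u-u'))\,d\alpha'(u)\,d\alpha'(u')\ge0,
\]
then \eqref{eq:mean} holds for this value of $y$.
\end{lem}

\begin{proof}
Let $M=\alpha'(\R)$. The mean square of $\int e^{-ivu}d\alpha'(u)$ over
$v\in[0,y]$ is $M^2-2Q\le M^2$, so its mean modulus is at most $M$. The
Fourier transform of $\alpha-\alpha'$ is bounded by $b-M$.
\end{proof}

To apply the criterion we need to know that the first atom is far from the
negative mass, and that the last atom is close to it.

\begin{lem}\label{lem:gaps}
{\rm1)} If $n=2$ and $\theta<\eps\pi$, then $u_0-u_2\ge2\sin^2\frac\pi b$.

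{\rm2)} If $n=2$, $\eps<\frac12$ and $\theta<\frac\pi2$, then
$u_0-u_1\ge2.79/b$.

{\rm3)} If $n=3$, $\eps<\frac12$ and $\theta>\eps\pi$, then $u_0-u_2\ge1.35$.

{\rm4)} If $n=3$ and $\vartheta<\eps\pi$, then $u_0-u_3\ge\sqrt2$.
\end{lem}

\begin{proof}
We have $u_0-u_2=2\sin\frac\pi b\sin\frac{\pi+\theta}b$. The angle
$\frac{\pi+\theta}b$ lies in $[\frac\pi b,\pi-\frac\pi b]$ in case 1). In
case 3) it lies in $[\frac\pi3,\frac{2\pi}3]$, and
$\sqrt3\sin\frac{2\pi}7>1.35$.

In case 2), put $p=\frac\pi{2b}\in[\frac\pi5,\frac\pi4]$. Then
\[
 b(u_0-u_1)=2b\sin\frac\pi b\sin\frac{\pi-\theta}b\ge\pi\sin2p\,\frac{\sin p}p.
\]
The right-hand side is log-concave in $p$ and exceeds $2.79$ at both ends of
the interval.

In case 4), put $q=\cos\frac\pi b\in[\frac12,\frac1{\sqrt2}]$. Then
$u_0-u_3=2\sin\frac{2\pi}b\sin\frac{2\pi-\theta}b\ge4q(1-q^2)\ge\sqrt2$.
\end{proof}

\begin{lem}\label{lem:near}
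Let $0<\beta<\pi$. Put $A=0.106$ if $2\le b<\frac52$, and $A=0.061$ if
$b\ge\frac52$. Then
\[
 \int(-1-v)\,d\omega_\beta(v)\le A,\qquad
 \int\Bigl(-\cos\frac\beta b-v\Bigr)d\omega_\beta(v)\le A+\frac{\pi^2}{27b^2}.
\]
\end{lem}

\begin{proof}
The first integral decreases as $b$ increases, because $\cosh(\sigma/b)$
does. By \eqref{eq:moments}, its maximum over $\beta$ is
\[
 \frac{\sqrt{1-q^2}-q\arccos q}{2\sin(\pi/b)},\qquad
 q=\frac b\pi\sin\frac\pi b .
\]
This equals $0.1052\ldots$ for $b=2$ and $0.0601\ldots$ for $b=\frac52$. The
second integral exceeds the first by
$\frac{\pi-\beta}{2\pi}(1-\cos\frac\beta b)
\le\frac{(\pi-\beta)\beta^2}{4\pi b^2}\le\frac{\pi^2}{27b^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean} (non-exceptional case)}

If $\alpha\ge0$, then $|\Phi(-iv)|\le b$ and there is nothing to prove. This
happens when $\beta_-<0$ and $\beta_+\ge\pi$. It also happens when
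$\eps<\frac12$ and $\vartheta\ge\frac\pi2$, because
\[
 -\sum_\pm\frac{\sin\beta_\pm}{\cosh\sigma-\cos\beta_\pm}
 =\frac{2\sin\eps\pi\,(\cos\eps\pi-\cos\vartheta\cosh\sigma)}
 {(\cosh\sigma-\cos\beta_+)(\cosh\sigma-\cos\beta_-)} .
\]
The non-exceptional cases that remain are
\[
 \text{(i)}\ \ \eps\ge\tfrac12,\ \vartheta<\eps\pi;\qquad\qquad
 \text{(ii)}\ \ n=3,\ \eps\pi<\vartheta<(1-\eps)\pi .
\]
In both, $b\ge\frac52$ and there are at least three atoms. Let $u_*$ be the
smallest atom. By Lemma \ref{lem:gaps} (1), (3), (4) we have
$u_0-u_*\ge1.35$.

Let $\alpha_-$ be the sum of those $\omega_{\beta_\pm}$ for which
$0<\beta_\pm<\pi$. Its mass is at most $\frac12$. Indeed, each term has mass
less than $\frac12$, and two terms can occur only in case (i), where their
total mass is $1-\eps$. For each term $\omega_\beta$ we have
$u_*\le-\cos(\beta/b)$. So Lemma \ref{lem:near} gives
\[
 \int(u_*-v)\,d\alpha_-(v)\le2\Bigl(0.061+\frac{4\pi^2}{675}\Bigr)<0.24 .
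\]

We apply Lemma \ref{lem:energy} to
$\alpha'=\delta_{u_0}+\delta_{u_1}+\delta_{u_*}-\alpha_-$. Put
$X_1=y(u_0-u_1)$, $X_2=y(u_1-u_*)$ and $X=X_1+X_2$, so that
$X\ge1.35y\ge3.24$. Discarding the nonnegative self-energy of $\alpha_-$, we
get $Q\ge S-R$, where
\[
 S=\psi(X)+\psi(X_1)+\psi(X_2),\qquad
 R=\sum_{u=u_0,u_1,u_*}\int\psi(y(u-v))\,d\alpha_-(v).
\]
By \eqref{eq:psi},
\[
 \psi(X_1)+\psi(X_2)\ge\min\Bigl(0.871,\frac{X^2}{18}\Bigr),\qquad
 R\le1.218+\frac{0.24y}\pi\le1.218+0.0566X .
\]
If $X\ge9$, then $y(u_0-v)\ge9$ on the support of $\alpha_-$, and so also
$R\le\frac12(1.092+2\cdot1.218)$. Altogether:
\[
\begin{array}{c|ccc}
 &3.24\le X\le5.58&5.58\le X\le9&X\ge9\\ \hline
 S\ge&1+0.583&0.871+0.871&0.908+0.871\\
 R\le&1.534&1.728&1.764
\end{array}
\]
Hence $Q>0$ for all $y\ge2.4$. \qed

\subsection{Proof of Proposition \ref{prop:mean} (exceptional case)}

We take $\alpha'=\delta_{u_0}+\tau_+-\tau_-$, where
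\begin{align*}
 \tau_+&=\delta_{u_{n-1}}+\delta_{u_n},&
 \tau_-&=\omega_{\beta_+}+\omega_{\beta_-}&&\text{in (E1) and (E3)},\\
 \tau_+&=\delta_{u_1}+\omega_{\theta-\eps\pi},&
 \tau_-&=\omega_{\beta_+}&&\text{in (E2)}.
\end{align*}
The measures $\tau_\pm$ are positive, and $\tau_+-\tau_-$ has mass $1+\eps$.
The difference $\alpha-\alpha'$ is $\delta_{u_1}$ in (E3) and $0$ otherwise.
We discard the self-energies of $\tau_\pm$ and use the first line of
\eqref{eq:psi}. This gives
\begin{equation}\label{eq:Q}
 Q\ge1+\eps-\frac Ey-\frac{Wy}\pi,
\end{equation}
where
\[
 E:=\int\frac{d(\tau_++\tau_-)(u)}{u_0-u},\qquad
 W:=\iint|u-v|\,d\tau_+(u)\,d\tau_-(v).
\]
In (E1) and (E3) the measure $\tau_-$ has mass $1-\eps$, and
\eqref{eq:moments} yields
\[
 W=2\cos\frac\vartheta b\,\Bigl(\eps\gamma-\cot\frac\pi b\,
 \sin\frac{\eps\pi}b\Bigr),\qquad\gamma:=\cos\frac{\eps\pi}b .
\]

\emph{Case} (E1). Here $2\sin^2\frac\pi b>1.8$, so Lemma \ref{lem:gaps} (1),
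(2) gives $E\le\frac{2+\eps}{2.79}+\frac{2-\eps}{1.8}\le1.83$. Since
$\cot\frac\pi b=\tan\frac{\eps\pi}{2b}$, we have
$W\le2\eps-2(1+\eps)(1-\gamma)$. As $\frac{\eps\pi}{2b}\le\frac\pi{10}$, we
have $1-\gamma=2\sin^2\frac{\eps\pi}{2b}\ge4.77\,\eps^2/b^2$. Also
$(1+\eps)/b^2\ge0.24$. Therefore $W\le2\eps-\frac94\eps^2$.

\emph{Case} (E2). The mass of $\tau_++\tau_-$ is $2-\theta/\pi\le2-\eps$, so
$E\le(2-\eps)(2+\eps)/2.79\le1.44$. By Lemma \ref{lem:near}, the atom $u_1$
contributes at most $0.106+\pi^2/108$ to $W$. The measure
$\omega_{\theta-\eps\pi}$ contributes at most $0.106$, because
$|u-v|\le(-1-u)+(-1-v)$ for $u,v\le-1$ and both masses are below $\frac12$.
Therefore $W\le0.31$.

\emph{Case} (E3). Lemma \ref{lem:gaps} (3) gives $E\le(3-\eps)/1.35$. By
concavity, $\sin\frac{\eps\pi}b\ge\eps\sin\frac\pi b$ and
$\cos\frac\pi b\ge\frac12+\frac\eps5$. Therefore
$W\le2\eps(1-\cos\frac\pi b)\le\eps-\frac25\eps^2$.

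The right-hand side of \eqref{eq:Q} is concave in $y$, so it suffices to
check its sign at $y=2.4$ and $y=8$. The bounds just obtained show that it is
at least
\[
\begin{array}{c|cc}
 &y=2.4&y=8\\ \hline
 \text{(E1)}&0.237-0.528\eps+1.71\eps^2&0.771-4.094\eps+5.72\eps^2\\
 \text{(E2)}&0.16&0.03\\
 \text{(E3)}&0.07&0.722-1.454\eps+1.01\eps^2
\end{array}
\]
The three quadratic polynomials have negative discriminant. Hence $Q>0$ for
$2.4\le y\le8$, and Proposition \ref{prop:mean} is proved. \qed

\section{Upper estimate by a contour integral}\label{s:contour}

It remains to treat exceptional parameters for large $y$. Here we estimate
$\Psi$ directly.

\subsection{Result of the section}

\begin{prop}\label{prop:contour}
Suppose that $n\in\{2,3\}$, $0<\eps<\frac12$, $\vartheta\le\frac\pi2$ and
$1\le\lambda\le2$. Then $|\Psi(-iy)|<1$ for $y\ge8$.
\end{prop}

\subsection{The contour}

Write $\zeta=\sigma+i\eta$. By \eqref{A:gegen}, for $\sigma>0$,
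\[
 H(\zeta):=(2\cosh\zeta-2\cos\theta)^{-\nu}
 =\sum_{l\ge0}e^{-(l+\nu)\zeta}C_l^\nu(\cos\theta).
\]
Inserting \eqref{A:contour} into \eqref{eq:Psi}, we obtain
\[
 \Psi(-iy)=-\frac{\Gamma(\lambda)}{2\pi i}\Bigl(\frac{-iy}2\Bigr)^{-\lambda}
 \int_{\mathcal C}e^{-iy\cosh(\zeta/b)}H'(\zeta)\,d\zeta .
\]
Here $\mathcal C$ is any path in $\sigma\ge0$ that comes in from infinity
along $\eta=0$, leaves along $\eta=(n+1)\pi$, and avoids the zeros of
$\cosh\zeta-\cos\theta$. (Sum the series on a path in $\sigma\ge1$, and then
deform it.) With $U:=(-1)^n\cosh\zeta$ and $c:=\cos\vartheta\in[0,1]$, it
follows that
\begin{equation}\label{eq:major}
 |\Psi(-iy)|\le M(\lambda):=\frac{\Gamma(\lambda)2^{\lambda-\nu}}{2\pi y^\lambda}
 \int_{\mathcal C}e^{y\Im\cosh(\zeta/b)}\frac{\nu\,|dU|}{|U-c|^{\nu+1}} .
\end{equation}
Fix $b,\theta,y$ and $\mathcal C$. Then $M(\lambda)$ is an integral of
functions of the form $\Gamma(\lambda+1)q^\lambda$ against a positive
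measure, so \emph{$M$ is convex in $\lambda$}.

We now choose $\mathcal C$. For $p\in\{n-2,n\}$ take a radius
$h_p\in(0,\frac12)$. Each of the $n+1$ half-strips
$\{\sigma\ge0,\ j\pi\le\eta\le(j+1)\pi\}$, $0\le j\le n$, borders exactly one
of the two lines $\eta=p\pi$, and $U$ maps it homeomorphically onto a closed
upper or lower half-plane. The path $\mathcal C$ follows the ray $\eta=0$,
the imaginary axis and the ray $\eta=(n+1)\pi$, except that in each
half-strip it goes round the set $|U-c|<h_p$ along its boundary arc. If
$c+h_p\ge1$, two neighbouring arcs meet on the line $\eta=p\pi$. So there are
$n+1$ arcs, with radii $h_0,h_2,h_2$ if $n=2$ and $h_1,h_1,h_3,h_3$ if $n=3$.

\begin{lem}\label{lem:length}
Put $\varsigma_p=\sin\frac{p\pi}b$, and suppose that
\begin{equation}\label{eq:adm}
 \frac{2\varsigma_p\sqrt{h_p}+h_p}{\sqrt{2(1-h_p)}}\le\frac by
 \qquad(p=n-2,\ n).
\end{equation}
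Then
\[
 M(\lambda)\le\frac{\Gamma(\lambda)2^{\lambda-\nu}}{2\pi y^\lambda}
 \Bigl((2+6.58\nu)\sum_{\text{\rm arcs}}h^{-\nu}-2n\Bigr).
\]
\end{lem}

\begin{proof}
On the straight parts of $\mathcal C$, the variable $U$ is real and
$\Im\cosh(\zeta/b)\le0$. If $U$ ran from each end of each arc to infinity,
these parts would contribute $2\sum h^{-\nu}$ to the integral in
\eqref{eq:major}. In fact $U$ turns back at each of the $n$ lines
$\eta=\pi,\dots,n\pi$. This saves $2\max(h_p,1-c)^{-\nu}\ge2$ at a line
$\eta=p\pi$ with $p>0$, and $2(1+c)^{-\nu}$ at the line $\eta=(n-1)\pi$.
Since $(1+c)\max(h_n,1-c)\le1$, the savings at $\eta=(n-1)\pi$ and
$\eta=n\pi$ add up to at least $4$. So the straight parts contribute at most
$2\sum h^{-\nu}-2n$.

On an arc of radius $h=h_p$ write $\eta=p\pi+\omega$ with $|\omega|\le\pi$.
Then
\[
 U=\cosh(\sigma+i\omega)=c+he^{\pm i\varphi},\qquad0\le\varphi\le\pi .
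\]
Since $b\ge2$,
\[
 \Im\cosh\frac\zeta b=\sinh\frac\sigma b\,\sin\frac{p\pi+\omega}b
 \le\frac2b\sinh\frac\sigma2\,\Bigl(\varsigma_p+\sin\frac{|\omega|}2\Bigr).
\]
We have $|U-1|\le1-c+h$ and
$|U+1|^2=(1+c-h)^2+4(1+c)h\cos^2\frac\varphi2$. Therefore
\[
 4\sinh^2\frac\sigma2=|U-1|+|U+1|-2\le\frac{2h}{1-h}\cos^2\frac\varphi2 .
\]
The number $\cosh\frac{\sigma+i\omega}2$ is a square root of $\frac{1+U}2$,
so its real part is at least $\sqrt{(1-h)/2}$. Comparing imaginary parts, we
get
\[
 \sinh\frac\sigma2\,\sin\frac{|\omega|}2\le\frac{h\sin\varphi}{2\sqrt{2(1-h)}} .
\]
Combining these estimates,
\[
 y\Im\cosh\frac\zeta b\le g(\varphi):=\frac yb\cdot
 \frac{2\varsigma_p\sqrt h\cos\frac\varphi2+h\sin\varphi}{\sqrt{2(1-h)}} .
\]
By \eqref{eq:adm}, $0\le g\le1$ and $\int_0^\pi g\le2$. Hence
$\int_0^\pi e^g\le\int_0^\pi(1+(e-1)g)\le\pi+2(e-1)<6.58$, and the arc
contributes at most $6.58\,\nu h^{-\nu}$.
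\end{proof}

\subsection{Proof of Proposition \ref{prop:contour}}

Write $y=8r$ with $r\ge1$, and choose
\begin{align*}
 h_0&=1.85^{-b}r^{-1},&h_2&=2.75^{-b}r^{-2}&&(n=2),\\
 h_1&=2.5^{-b}r^{-2},&h_3&=1.9^{-b}r^{-2}&&(n=3).
\end{align*}
We first check \eqref{eq:adm}. Since $\varsigma_0=0$, it is enough to do so
for $r=1$.

For $p=0$, the left-hand side is at most its value at $b=2$, which is less
than $0.246<\frac28$. For $p=1$ and $p=3$ we use
$\varsigma_1\le\frac{\sqrt3}2$, $h_1\le0.064$, $\varsigma_3\le\sin\frac\pi7$
and $h_3\le1.9^{-3}$. The left-hand sides are then less than
$0.368<\frac38$.

For $p=2$, the functions $h_2$ and $\sqrt{h_2}$ are convex in
$\eps\in[0,\frac12]$, while $\varsigma_2$ and $\sqrt{2(1-h_2)}$ are concave.
Using the tangent at $\eps=\frac12$ for $\varsigma_2$ and chords for the
other three, we get
\begin{align*}
 h_2&\le0.133-0.104\eps,&\sqrt{h_2}&\le0.364-0.162\eps,\\
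 \varsigma_2&\le0.182+0.814\eps,&\sqrt{2(1-h_2)}&\ge1.317+0.078\eps .
\end{align*}
Hence
\[
 \tfrac b8\sqrt{2(1-h_2)}-2\varsigma_2\sqrt{h_2}-h_2
 \ge0.063-0.246\eps+0.263\eps^2>0 .
\]

So Lemma \ref{lem:length} applies. By convexity it suffices to show that
$M(1)<1$ and $M(2)<1$.

Let $\lambda=1$, so that $\nu=1/b$. Then
\[
 M(1)\le\frac{2^{-\nu}}{8\pi r}\times
 \begin{cases}
 (2+6.58\nu)(1.85r^\nu+5.5r^{2\nu})-4&(n=2,\ \frac25<\nu<\frac12),\\
 (2+6.58\nu)\cdot8.8r^{2\nu}-6&(n=3,\ \frac27<\nu<\frac13).
 \end{cases}
\]
Both expressions decrease in $r\ge1$, because
$1.85(1-\nu)(2+6.58\nu)>4$ in the first case and $8.8(1-2\nu)(2+6.58\nu)>6$
in the second. At $r=1$ both increase in $\nu$. Their values at
$\nu=\frac12$ and $\nu=\frac13$ are $0.981\ldots$ and $0.975\ldots$,
respectively.

Let $\lambda=2$, so that $\nu=2/b<1$. Then $2^{-\nu}(2+6.58\nu)\le4.29$, and
\[
 M(2)\le\frac{4.29}{32\pi}\max\bigl(1.85^2+2\cdot2.75^2,\
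 2\cdot2.5^2+2\cdot1.9^2\bigr)<0.85 .
\]
This proves Proposition \ref{prop:contour}. \qed

\section{The sharp bound and its range of validity}\label{s:main}

We now assemble the estimates, and then examine the parameters that Theorem
\ref{thm:A} does not cover.

\subsection{Proof of Theorem \ref{thm:Psi}}

Call $(b,\lambda)$ \emph{good} if $|\Psi_{b,\lambda/b}(-iy;\theta)|\le1$ for
all $y\ge0$ and all $\theta$.

Let $2\le b\le4$ and $1\le\lambda\le2$. We claim that $(b,\lambda)$ is good.
By continuity we may assume $b\notin\Z$ and $\vartheta\ne\eps\pi$. Lemma
\ref{lem:principle} and Proposition \ref{prop:mean} then give
$|\Psi(-iy)|\le1$, unless $(b,\theta)$ is exceptional and $y>8$. That case is
covered by Proposition \ref{prop:contour}.

By \eqref{eq:add}, if $(b,\lambda)$ and $(b,\lambda')$ are good, then so is
$(b,\lambda+\lambda')$. By \eqref{eq:double}, if $(b,\lambda)$ is good, then
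so is $(2b,\lambda)$. Hence every pair with $b\ge2$ and $\lambda\ge1$ is
good.

Finally, fix $\sigma>0$. The function $e^{-w\cosh\sigma}\Psi(w)$ has modulus
at most $1$ on the imaginary axis. By \eqref{eq:growth} it is of exponential
type and is bounded on the positive real axis. The Phragm\'en--Lindel\"of
principle shows first that it is bounded in each of the two quadrants, and
then that its modulus is at most $1$ in the half-plane. Let
$\sigma\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}}

The assumptions say that $b\ge2$ and $\lambda\ge1$. For $t=p+iq\in\Omega$,
\[
 0\le\Re\frac1{\sinh\frac t2}=\frac{2\sinh\frac p2\cos\frac q2}{\cosh p-\cos q}
 \le\frac{\sinh p}{\cosh p-\cos q}=\Re\coth\frac t2 .
\]
So the pointwise bound follows from Fact \ref{fact:BKO} and Theorem
\ref{thm:Psi}. Equality holds for $x'=0$ because $\Psi(0)=1$. The exponent in
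the bound is nonpositive, and $K$ is continuous. Hence
\[
 \|e^{tD_{k,a}}\|_{L^1\to L^\infty}=\sup|K|=|K(0,0;t)|
 =|\sinh\tfrac t2|^{-\lambda-1}.
\]
Taking $t=\pi i$ gives $|B_{k,a}|\le1$. The Hausdorff--Young inequality
follows from this and the unitarity of $\mathcal F_{k,a}$ by the
Riesz--Thorin theorem. \qed

\subsection{Proof of Theorem \ref{thm:C}}\label{ss:C}

For $k=0$ and $m\ge2$, the values of $B_{0,a}$ are exactly the numbers
$\Psi(-iy;\theta)$ with $y\ge0$ and $\theta\in[0,\pi]$.

1) The case $a\le1$ is Corollary \ref{cor:B}, and $a=2$ gives the Fourier
kernel. Let $b<2$, $b\ne1$, and suppose that $|\Psi(-iy;\theta)|\le M$ for
all $y\ge0$. For $z$ with large real and imaginary parts, \eqref{eq:growth}
allows us to rotate the path in the first integral of \eqref{eq:laplace} to
the ray $w=-iy$. The resulting identity extends analytically to $\Im z>0$,
and it gives
\[
 |P(u+ip)|^{-\nu}\le Mp^{-b\nu}\qquad(u\in\R,\ p>0).
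\]
The function $P$ is holomorphic across $(-1,1)$. Since $\nu>0$, its zeros in
that interval must therefore have order at most $b$. But if $b<1$ and
$\theta=b\pi/2$, then $P(0)=0$. If $1<b<2$ and $\theta=\pi$, then $P$ has a
double zero at $\cos(\pi/b)$. So $B_{0,a}$ is unbounded in both cases.

2) Here $\Psi=\Phi/b$. For integral $b$ it is an average of $b$ unimodular
exponentials (\cite{DB}, \cite[\S3.1]{CBL}). For non-integral $b$ take
$\vartheta<\eps\pi$, so that there are $\lceil b\rceil$ atoms. By the
Riemann--Lebesgue lemma, $\Phi(-iy)=\sum_je^{-iyu_j}+o(1)$ as $y\to\infty$.
By Dirichlet's theorem on simultaneous approximation, the upper limit of the
modulus of this sum is $\lceil b\rceil$. \qed

\subsection{Proof of Theorem \ref{thm:D}}\label{ss:D}

If $m\ge3$, or if $m=2$ and $a\le\frac12$, the hypothesis of \eqref{eq:conj}
implies $m+2\kk\ge2+a$. So Corollary \ref{cor:B} applies.

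\medskip
\emph{The case $m=1$.} The hypothesis implies $\kk\ge\frac12$, that is,
$\lambda\ge0$, and we use only this. The explicit form of the kernel
\cite[\S2]{GIT23} gives
\[
 |B_{k,a}(x,x')|\le\Gamma(\lambda+1)\Bigl(\frac y2\Bigr)^{-\lambda}
 \bigl(|J_\lambda(y)|+|J_{\lambda+b}(y)|\bigr),\qquad y=b|xx'|^{a/2}.
\]
We have $|J_0|+|J_b|\le1$ on $[0,2.4]$ by Lemma \ref{lem:small}. On
$[2.4,\infty)$ the same holds, since $|J_0|<0.41$ there and $|J_b|<0.54$ by
\eqref{A:landau}. This settles $\lambda=0$. For $\lambda>0$, formula
\eqref{A:sonine} gives
\[
 |B_{k,a}(x,x')|\le2\lambda\int_0^1\bigl(|J_0(yu)|+u^b|J_b(yu)|\bigr)
 u(1-u^2)^{\lambda-1}du\le1 .
\]

\emph{The counterexample for $m=2$.} Take $\mathcal R=\{\pm e_2\}$,
$b=2+\eps$ and $\kk=\frac{1-a}2$. Then $2\kk+m+a=3$ and $\lambda=\eps/2$. The
vector $e_1$ is fixed by the reflection, so $\mu_{e_1}^k=\delta_{e_1}$. Thus
$B_{k,a}$ takes all the values $\Psi(-iy):=\Psi_{b,\nu}(-iy;0)$, $y\ge0$.
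Suppose that these have modulus at most $1$ for a sequence of $\eps$ tending
to $0$.

With $\gamma=\cos\frac{\eps\pi}b$, Lemma \ref{lem:carslaw} reads
\[
 \Phi(-iy)=e^{-iy}+2e^{i\gamma y}-\frac1\pi\int_0^\infty
 e^{iy\cosh(\sigma/b)}\frac{\sin\eps\pi}{\cosh\sigma-\cos\eps\pi}\,d\sigma .
\]
The amplitude is decreasing and is $O(\eps^{-1})$. By van der Corput's second
derivative test, the integral is $O(\eps^{-1}y^{-1/2})$. Choose
$y\in[\eps^{-3},\eps^{-3}+2\pi]$ with $(1+\gamma)y\in2\pi\Z$. Then
$|\Phi(-iy)|\to3$ as $\eps\to0$. Now \eqref{eq:volterra} can be written as
\[
 \Psi(-iy)=\frac1b\int_0^y\Phi(-i(y-v))\,\Psi(-iv)\,
 \frac{\lambda v^{\lambda-1}dv}{y^\lambda}.
\]
The probability measure $\lambda y^{-\lambda}v^{\lambda-1}dv$ gives the
interval $[0,\eps]$ the mass $(\eps/y)^{\eps/2}$, which tends to $1$. On that
interval $\Psi(-iv)\to1$ uniformly, by \eqref{eq:Psi}. By \eqref{eq:moments},
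$\Phi$ is bounded and Lipschitz on the imaginary axis, uniformly in $\eps$.
Hence $\Psi(-iy)=\Phi(-iy)/b+o(1)$, and $|\Psi(-iy)|\to\frac32$. This is a
contradiction. \qed

\section{Appendix: special functions}

The following standard formulas are quoted in the text.

\subsection{Bessel functions}

For $\rho\ge0$, $r>0$ and $\sigma>0$,
\begin{equation}\label{A:growth}
 |I_\rho(w)|\le I_\rho(|w|),\qquad
 I_\rho(r)\le I_{\lfloor\rho\rfloor}(r)\le e^{r\cosh\sigma-(\rho-1)\sigma}.
\end{equation}
The last inequality follows from
$\sum_{l\in\Z}I_l(r)e^{l\sigma}=e^{r\cosh\sigma}$. For $s>0$
\cite[\S13.2]{Wa},
\begin{equation}\label{A:laplace}
 \int_0^\infty e^{-w\cosh s}I_\rho(w)\,dw=\frac{e^{-\rho s}}{\sinh s},\qquad
 \int_0^\infty e^{-w\cosh s}I_\rho(w)\frac{dw}w=\frac{e^{-\rho s}}\rho,
\end{equation}
where $\rho>0$ in the second formula. For $\Re w>0$ \cite[\S6.22]{Wa},
\begin{equation}\label{A:schlafli}
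 I_\rho(w)=\frac1\pi\int_0^\pi e^{w\cos\phi}\cos\rho\phi\,d\phi
 -\frac{\sin\rho\pi}\pi\int_0^\infty e^{-w\cosh s-\rho s}ds .
\end{equation}
For $\rho>0$, $y>0$ and $\pi\le\tau\le2\pi$, Schl\"afli's contour integral
\cite[\S6.2]{Wa} takes the form
\begin{equation}\label{A:contour}
 I_\rho(-iy)=e^{-\pi i\rho/2}J_\rho(y)
 =\frac1{2\pi i}\int_\infty^{\infty+i\tau}e^{-iy\cosh s-\rho s}ds .
\end{equation}
Sonine's formula \cite[\S12.11]{Wa} states that for $\rho\ge0$ and
$\delta>0$,
\begin{equation}\label{A:sonine}
 J_{\rho+\delta}(y)=\frac{2(y/2)^\delta}{\Gamma(\delta)}
 \int_0^1J_\rho(yu)\,u^{\rho+1}(1-u^2)^{\delta-1}du .
\end{equation}
Landau \cite{La} proved that for $\rho>0$ and $y\ge0$,
\begin{equation}\label{A:landau}
 |J_\rho(y)|\le0.675\,\rho^{-1/3}.
\end{equation}

\subsection{Gegenbauer polynomials and an elementary integral}

For $\nu>0$ and $|q|<1$,
\begin{equation}\label{A:gegen}
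 \sum_{l\ge0}C_l^\nu(\cos\theta)q^l=(1-2q\cos\theta+q^2)^{-\nu},\qquad
 |C_l^\nu(\cos\theta)|\le\frac{\Gamma(l+2\nu)}{l!\,\Gamma(2\nu)} .
\end{equation}
For $0<p<1$ and $0<\beta<\pi$ \cite[3.514]{GR},
\begin{equation}\label{A:integral}
 \int_0^\infty\frac{\cosh p\sigma\,\sin\beta}{\cosh\sigma-\cos\beta}\,d\sigma
 =\frac{\pi\sin p(\pi-\beta)}{\sin p\pi}.
\end{equation}
For $p=0$ the value is $\pi-\beta$.

\end{document}
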